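# Weak Well-Posedness for McKean–Vlasov SDEs with Measurable Interaction and a Single Common Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-dimensional noise is generally not expected to compensate for irregular dependence of a McKean–Vlasov equation on its measure argument. It is shown here that it can. On the torus of any dimension $d\ge2$, an arbitrarily small, continuous, time-independent vector field is constructed through which one scalar common Brownian motion gives weak existence and uniqueness in joint law. This holds from every initial law, and for every drift that is a bounded Borel function of time and of the measure with values in $H^s$, $s>d/2$. Two Brownian motions suffice when $d=1$. Continuity of the vector field cannot be improved to Hölder continuity: with finitely many Hölder vector fields, uniqueness fails for drifts that are Hölder in the measure with exponent arbitrarily close to one.

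## 1. Introduction

A non-degenerate Brownian motion makes a stochastic differential equation (SDE) well posed for any bounded measurable drift. For a McKean–Vlasov equation this effect acts on the position of the particle, but not on its law, which evolves deterministically. A noise common to all particles makes the law random, and one may ask whether it regularises the measure argument in turn.

Hammersley, Šiška and Szpruch [11] proved uniqueness in joint law, in the presence of common noise, for drifts that are Lipschitz in total variation. They suggested that this is sharp for a finite-dimensional noise, since the space of measures is infinite-dimensional. Marx [17] expresses the same view. The question is studied here for the equation

$$
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(X_t)\,dW_t+\rho(X_t)\,dB_t,\qquad \sigma=(I-\rho\rho^T)^{1/2}, \tag{1.1}
$$

on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The private noise $W$ has dimension $d$, the common noise $B$ has dimension $m$, and $\mu_t$ is the conditional law of $X_t$. With this choice of $\sigma$, each particle is driven by a standard Brownian motion, and $\rho$ only sets the correlation between particles. Fix $s>d/2$ throughout.

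**First Key Result: See Theorem 5.3.** Let $m=1$ if $d\ge2$, and $m=2$ if $d=1$. There is a continuous $\rho$, as small as desired, such that (1.1) has a weak solution, unique in joint law, for every initial law and every Borel drift with $\sup_{t,\mu}\|b(t,\cdot,\mu)\|_{H^s}<\infty$. With $d$ further common Brownian motions, $\sigma$ may be taken constant.

No continuity in $\mu$ is required, and the same $\rho$ serves for all drifts. For continuous drifts, conditional propagation of chaos follows (Corollary 5.4).

**Second Key Result: See Theorems 3.3 and 3.5.** For this noise, the conditional law of the driftless equation is a strong Feller process. Adding any adapted drift that is bounded in $H^s$ changes the distribution of $\mu_t$ by at most $Ct^{1/4}$ in total variation.

**Third Key Result: See Theorem 6.1.** Suppose that $m$ is finite and that $\rho$ is Hölder continuous of any order, with $|\rho|\le1/2$. For every $\theta<1$, uniqueness fails for some drift that is $\theta$-Hölder in the measure.

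So, within the class (1.1), the Lipschitz exponent of [11] is sharp for all Hölder coefficients, while for a suitable continuous coefficient no regularity in the measure is needed.

Earlier work falls into two groups. In the first the noise is finite-dimensional. Uniqueness under a total variation Lipschitz condition is proved in [15, 19] without common noise and in [11] with it. An additive common noise has a regularising effect when the interaction passes through the conditional mean; see Foguen Tchuendom [9] and Cardaliaguet and Jourdain [4]. The irregular variable is then itself finite-dimensional.

In the second group the noise is infinite-dimensional. The closest result is that of Marx [17], who obtains weak well-posedness on the real line for drifts that are regular in space and measurable in the measure. His common noise is a Brownian sheet, into which the drift is absorbed by Girsanov's theorem. Delarue [6] restores uniqueness to mean field games by an infinite-dimensional noise, and smoothing semigroups on measures over a one-dimensional space are constructed in [7, 20].

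The drift in (1.1) is generally not of the form $\rho(x)h_t$, so no change of measure for $B$ removes it. Instead, $\rho$ is built from oscillations at widely separated frequencies. Shifting $B$ by an Ornstein–Uhlenbeck process, driven by $B$ itself and tuned to one frequency, produces a net drift equal to a prescribed wavelet. Any drift can be imitated in this way, at a cost that grows extremely slowly with the accuracy. A pigeonhole argument over time scales then overcomes this growth.

Several known ideas enter the proofs. Steering a process and paying for the control by Girsanov's theorem is the generalised coupling method, used for weak uniqueness by Kulik and Scheutzow [14] and Butkovsky and Mytnik [3]. Net motion produced by oscillating fields is familiar from Stokes drift [12] and geometric control [1]. Controlling low modes while high modes dissipate goes back to [10, 16]. Lemma 3.1 is a form of reverse hypercontractivity [2], and the pigeonhole step is the energy increment argument of combinatorics [22]. The counterexample is of Peano type, as in [5].

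The first result does not contain the uniqueness theorem of [11], which allows path-dependent, non-periodic drifts with no spatial regularity. That theorem also assumes strong solvability of the driftless SDE. No such property is claimed for the coefficient constructed here.

### 1.1. Definitions of Solutions

Let $\mathcal P$ be the compact space of probability measures on $\mathbb T^d$ with the weak topology. Put $\langle k\rangle=\max(1,2\pi|k|)$ and $\|f\|_r^2=\sum_k\langle k\rangle^{2r}|\hat f(k)|^2$. Let $\Pi_K$ be the projection onto the modes $\langle k\rangle\le K$, and let $\mathcal P_*=\mathcal P\cap H^{-1}$. Matrices carry the Hilbert–Schmidt norm. Total variation is defined with test functions valued in $[0,1]$.

**Assumption 1.1 (Noise).** The function $\rho=(\rho^1,\dots,\rho^m):\mathbb T^d\to\mathbb R^{d\times m}$ is continuous and $|\rho|\le1/2$.

**Assumption 1.2 (Drift).** The map $(t,\mu)\mapsto b(t,\mu):=b(t,\cdot,\mu)$ is bounded and Borel from $[0,T]\times\mathcal P$ to $H^s(\mathbb T^d;\mathbb R^d)$.

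Assumption 1.1 is always in force. The following notion of solution is that of [11, Definition 1.4].

**Definition 1.3.** A weak solution with initial law $\mu_0$ consists of a filtered probability space with independent Brownian motions $B,W$, an $\mathcal F_0$-measurable $\xi\in[0,1)^d$ of law $\mu_0$, and continuous adapted processes $X$ and $M$, valued in $\mathbb R^d$ and in the probability measures on path space, such that:

i) $(W,\xi)$ is independent of $(B,M)$; $\mathcal F^X_t$ is conditionally independent of $\mathcal F^{B,M}_T$ given $\mathcal F^{B,M}_t$; and the increments of $W$ after $t$ are independent of $\mathcal F_T^{B,M}\vee\mathcal F^X_t$;

ii) $M_t=\mathscr L(X_{\cdot\wedge t}\mid\mathcal F^{B,M}_t)$;

iii) $X_0=\xi$ and (1.1) holds, where $\mu_t$ is the image of $M_t$ under $x\mapsto x_t \bmod\mathbb Z^d$.

Uniqueness in joint law refers to $(X,M,B,W,\xi)$.

Two facts are taken from [11].

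**(F1)** A weak solution exists if $b$ is bounded and continuous in $(x,\mu)$. Weak solutions with uniformly bounded drifts have tight laws. Their limit points satisfy i) and ii), and the stochastic integrals in (1.1) pass to the limit [11, Theorem 2.5 and its proof].

**(F2)** For bounded $\mathbb F^{X,B,M}$-predictable integrands, conditioning on $\mathbb F^{B,M}$ commutes with integration against $B$ and annihilates integrals against $W$ [11, Lemma A.5].

### 1.2. Associated SPDE

Let $\beta$ be a progressive, almost surely bounded process of continuous vector fields. A *$\beta$-solution* is a continuous adapted $\mathcal P$-valued process that satisfies, against smooth test functions,

$$
d\mu_t=\big[\tfrac12\Delta\mu_t-\operatorname{div}(\beta_t\mu_t)\big]dt-\sum_j\operatorname{div}(\rho^j\mu_t)\,dB^j_t. \tag{1.2}
$$

It is a *measure-valued solution* of (1.1) if $\beta_t=b(t,\mu_t)$. By (F2), every weak solution yields one.

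The linear theory is collected in the Appendix. Solutions with bounded drift enter $\mathcal P_*$ immediately, and (1.2) is strongly well posed from $\mathcal P_*$. The driftless equation defines a Feller semigroup $P_t$ on $\mathcal P$.

## 2. Construction of the Common Noise

### 2.1. Auxiliary Lemmas

The constants in this subsection do not depend on $\rho$. The first lemma says that a change of drift matters only through its time integral.

**Lemma 2.1.** For each $R\ge1$ there are $K$ and $\delta>0$ with the following property. Let $\mu,\mu'$ be solutions with drifts $\beta,\beta'$ on an interval of length at most $R$, with the same initial value. Suppose that $|\beta|\le R$, $\mathbb E\int\|\beta'\|_\infty^4\le R$, $\mathbb E\|\mu_0\|_{-1}^2\le R$ and

$$
\mathbb E\sup_t\Big\|\Pi_K\int_0^t(\beta'_r-\beta_r)\mu_r\,dr\Big\|_0\le\delta .
$$

Then $\mathbb P(\sup_t\|\mu'_t-\mu_t\|_{-1}>1/R)\le1/R$.

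*Proof.* Let $F=(\beta'-\beta)\mu$ and $A_t=\Pi_K\int_0^tF$. For $D\ge R$, write $F=F^\flat+F^\sharp$ with $F^\flat=F\mathbf 1_{\{\|\beta'\|_\infty\le D\}}$. The process $\mu'-\mu+\operatorname{div}A$ starts from zero and solves (A.1) with drift $\beta'$, with $G=-\rho\operatorname{div}A$, and with

$$
F_1=-\tfrac12\Delta\operatorname{div}A-\operatorname{div}(I-\Pi_K)F^\flat,\qquad
F_2=\operatorname{div}(\beta'\operatorname{div}A)-\operatorname{div}(I-\Pi_K)F^\sharp .
$$

Here $\|G\|_0\le K\|A\|_0$ and

$$
\|F_1\|_{-2}\le K\|A\|_0+\tfrac{2D}K\|\mu\|_0,\qquad
\|F_2\|_{-1}\le K\|\beta'\|_\infty\|A\|_0+\tfrac2D\|\beta'\|^2_\infty\|\mu\|_0 .
$$

The quantity $\Xi$ of Lemma A.2 therefore satisfies

$$
\Xi^{1/2}\le Y\Big(K\sup_t\|A_t\|_0+\frac DK+\frac1D\Big),\qquad Y=C_R\Big(1+\int\|\beta'\|_\infty^4+\int\|\mu\|_0^2\Big).
$$

By Lemma A.1, $\mathbb EY$ is bounded in terms of $R$. Take $D$ large, $K=D^2$, and then $\delta$ small, and apply Lemma A.2. ∎

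If $|\beta|\le\Lambda$, then (1.2) gives $\mathbb E|\hat\mu_t(k)-\hat\mu_{t'}(k)|^2\le\min(4,C_\Lambda\langle k\rangle^4|t-t'|)$. Since $s>d/2$, there is a modulus $\omega_\Lambda$ such that

$$
\mathbb E\|\mu_t-\mu_{t'}\|_{-s}\le\omega_\Lambda(|t-t'|). \tag{2.1}
$$

Define

$$
\Gamma_N=2N\nabla(N^2-\Delta)^{-1},\qquad \|\Theta\|_*=\|(1-\tfrac12\Delta)^{-1}\Theta\|_{C^1}.
$$

The resolvent kernels and their gradients are integrable. Hence, if a bounded sequence $\Theta_i$ tends to zero weak-$*$ in $L^\infty$, then $\|\Theta_i\|_*\to0$, and $\Gamma_N\Theta_i\to0$ uniformly for fixed $N$.

**Lemma 2.2 (Averaging).** Let $\mu$ be a $\beta$-solution with $|\beta|\le\Lambda$. Let $N\ge1$ and $Z_t=N\int_0^te^{-N^2(t-r)/2}dB^i_r$. For continuous functions $G,\Theta$,

$$
\mathbb E\sup_{t\le1}\Big|\int_0^t\langle\mu_r,Z_rG-\Theta\rangle\,dr\Big|\le C_\Lambda\big(N^{-1}\|G\|_\infty+\|\rho^i\cdot\Gamma_NG-\Theta\|_*\big).
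$$

*Proof.* By mollification, (1.2) may be tested against any $g\in C^1$ whose Laplacian is continuous. Take $g=2(N^2-\Delta)^{-1}G$, so that $N^2\|g\|_\infty+N\|\nabla g\|_\infty\le C\|G\|_\infty$. The product rule gives

$$
d\big(Z\langle\mu,g\rangle\big)=\langle\mu,\rho^i\cdot\Gamma_NG-ZG\rangle\,dt+Z\langle\mu,\beta\cdot\nabla g\rangle\,dt+N\langle\mu,g\rangle\,dB^i+Z\sum_j\langle\mu,\rho^j\cdot\nabla g\rangle\,dB^j .
$$

One has $\mathbb EZ_t^2\le1$ and $|Z_t|\le2N\sup_{r\le t}|B^i_r|$. After integration, the left side and the last three terms thus have expected supremum at most $C_\Lambda\|G\|_\infty/N$.

Testing (1.2) against $(1-\frac12\Delta)^{-1}\Psi$ shows that $\mathbb E\sup_{t\le1}|\int_0^t\langle\mu,\Psi\rangle|\le C_\Lambda\|\Psi\|_*$. Apply this to $\Psi=\rho^i\cdot\Gamma_NG-\Theta$. ∎

### 2.2. Imitation Theorem

**Definition 2.3.** The coefficient $\rho$ *imitates at cost $\ell$ and precision $R$* if the following holds on every interval $[a,a']$ of length at most $R$. To each progressive $v$ with $\|v_t\|_s\le R$ there is assigned a progressive, almost surely bounded, $\mathbb R^m$-valued control $h$, with $h_t$ depending only on $(v_r,B_r)_{r\le t}$, such that:

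i) $\mathbb E\int|h|^2\le\ell^2\,\mathbb E\int\|v\|_s^2$;

ii) if $\mu,\mu'$ are solutions with drifts $\beta$ and $\beta-v+\rho h$, where $\|\beta_t\|_s\le R$, $\mu_a=\mu'_a$ and $\mathbb E\|\mu_a\|_{-1}^2\le R$, then $\mathbb P(\sup_t\|\mu'_t-\mu_t\|_{-1}>1/R)\le1/R$.

The essential point of the next theorem is that the costs are fixed before the precisions are chosen.

**Theorem 2.4.** For each $\varepsilon\in(0,1/2]$ there is $L=L(d,s,\varepsilon)\ge1$ with the following property. For any sequence $R_n\ge1$ there is a continuous $\rho^*$ with $|\rho^*|\le\varepsilon$, having one column if $d\ge2$ and two if $d=1$, such that every $\rho$ whose first columns are $\rho^*$ imitates at cost $L4^n$ and precision $R_n$ for all $n\ge1$.

*Proof.* **1. Form of the coefficient.** Take a periodised basis of compactly supported wavelets of regularity greater than $\max(s,1)$ [18, Chapter 3], and multiply by the coordinate vectors. After normalisation in $L^\infty$, this gives uniformly bounded fields $\phi_\alpha$ with levels $j(\alpha)\ge0$. Each points along a coordinate axis, and the supports at each level have bounded overlap. For $v=\sum v_\alpha\phi_\alpha$,

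$$
\sum_\alpha2^{(2s-d)j(\alpha)}v_\alpha^2\le C\|v\|_s^2,\qquad \Big\|\sum_{j(\alpha)>j}v_\alpha\phi_\alpha\Big\|_\infty\le C2^{-j(s-d/2)}\|v\|_s. \tag{2.2}
$$

Choose smooth cutoffs $0\le\chi_\alpha\le1$, equal to one on the support of $\phi_\alpha$, again with bounded overlap at each level.

*Generation $n$* consists of the pairs $(n,\alpha)$ with $j(\alpha)\le j_n$, where $j_n$ is chosen in Step 3. Enumerate the pairs as $k=1,2,\dots$, one generation after another. For $k=(n,\alpha)$, write $\phi_k,\chi_k,v_k$ for $\phi_\alpha,\chi_\alpha,v_\alpha$, and put $a_k=c\varepsilon2^{-n}(1+j(\alpha))^{-2}$.

Pick a coordinate $l=l(k)$, with $e_l\perp\phi_k$ if $d\ge2$. For frequencies $N_k\in2\pi\mathbb N$ with $N_{k+1}\ge2N_k$, set

$$
\mathsf c_k=a_k\chi_k\cos(N_kx_l)\,e_l,\qquad \mathsf s_k=a_k\sin(N_kx_l)\,\phi_k .
$$

For a small $c=c(d,s)$, the series $\sum(|\mathsf c_k|+|\mathsf s_k|)$ converges uniformly and is at most $\varepsilon$.

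If $d\ge2$, let $\rho^*$ be the single column $\rho^{\rm in}=\rho^{\rm out}=\sum(\mathsf c_k+\mathsf s_k)$. If $d=1$, let its columns be $\rho^{\rm in}=\sum\mathsf c_k$ and $\rho^{\rm out}=\sum\mathsf s_k$. Write $B^{\rm in}$ for the component of $B$ that multiplies $\rho^{\rm in}$.

**2. The control.** Fix $n$ and divide $[a,a']$ into cells of length $\tau_n\le1$. Let $[t]$ be the left endpoint of the cell containing $t$. Let $\bar v_t$ be the average of $v$ over the preceding cell, with $\bar v=0$ on the first cell. The control acts only in the component "out", where it equals

$$
h_t=\sum_{k\text{ in generation }n}2a_k^{-2}\,\bar v_{t,k}\,Z^k_t,\qquad Z^k_t=N_k\int_{[t]}^te^{-N_k^2(t-r)/2}\,dB^{\rm in}_r .
$$

The covariance of $Z^k_t$ and $Z^{k'}_t$ lies between $0$ and $2N_kN_{k'}/(N_k^2+N_{k'}^2)\le2^{1-|k-k'|}$. Given $\mathcal F_{[t]}$, the variable $h_t$ is therefore centred Gaussian with variance at most

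$$
C\sum_ka_k^{-4}\bar v_{t,k}^2\le L^216^n\|\bar v_t\|_s^2 .
$$

The last inequality follows from (2.2) and defines $L$. This proves i). It also gives $\mathbb Eh_t^4\le3(L4^nR_n)^4$, whatever $j_n$, $\tau_n$ and the frequencies are.

**3. Reduction to a condition on the frequencies.** By Lemma 2.1 there are a finite set $\mathcal T_n$ of trigonometric vector fields and a number $\delta>0$, determined by $n,L,R_n$, such that ii) follows from

$$
\mathbb E\sup_t\Big|\int_a^t\langle\mu_r,(\rho^{\rm out}h_r-v_r)\cdot f\rangle\,dr\Big|\le\delta\qquad(f\in\mathcal T_n).
$$

Decompose

$$
\rho^{\rm out}h-v=(\bar v-v)-\sum_{j(\alpha)>j_n}\bar v_\alpha\phi_\alpha+\sum_{k\text{ in generation }n}2a_k^{-2}\bar v_k\big(Z^k\rho^{\rm out}-\tfrac12a_k^2\phi_k\big).
$$

In the first term, apart from two boundary cells, each $v_r\cdot f$ is paired with an average of $\mu_{r'}-\mu_r$ over times with $|r'-r|\le2\tau_n$. By (2.1), this contributes at most $\delta/3$ for small $\tau_n$. By (2.2), the second term contributes at most $\delta/3$ for large $j_n$.

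Fix these choices. There are now finitely many cells and indices, and each $\bar v_k$ is bounded and constant on each cell. By Lemma 2.2, there is $\delta_n>0$ such that the third term contributes at most $\delta/3$, provided that $N_k\ge1/\delta_n$ and

$$
\big\|\rho^{\rm in}\cdot\Gamma_{N_k}(\rho^{\rm out}\cdot f)-\tfrac12a_k^2\,\phi_k\cdot f\big\|_*\le\delta_n \tag{2.3}
$$

for all $k$ in generation $n$ and all $f\in\mathcal T_n$.

**4. Choice of the frequencies.** Let $\rho_k^{\rm in},\rho_k^{\rm out}$ be the partial sums up to index $k$. The $N_k$ are chosen inductively so that the conditions (2.3) with indices at most $k$ hold strictly for these partial sums. Uniform convergence then gives (2.3).

Fix $N_1,\dots,N_{k-1}$ and let $N=N_k\to\infty$. The new terms tend to zero weak-$*$. For $i<k$, the field $\Gamma_{N_i}(\rho_k^{\rm out}\cdot f)$ therefore converges uniformly to $\Gamma_{N_i}(\rho^{\rm out}_{k-1}\cdot f)$, and its product with $\rho_k^{\rm in}$ converges weak-$*$. So the earlier strict inequalities persist for large $N$.

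The operator $\Gamma_N$ is convolution with $N^d\kappa(N\cdot)$, where $\kappa$ is integrable with mean zero and finite first moment. It sends $\sin(Nx_l)$ to $\cos(Nx_l)e_l$, and $\cos(Nx_l)$ to $-\sin(Nx_l)e_l$. A Lipschitz factor may be pulled out with uniform error $O(1/N)$. Up to such errors, $\Gamma_N(\rho^{\rm out}_{k-1}\cdot f)=0$ and

$$
\Gamma_N(\mathsf s_k\cdot f)=a_k(\phi_k\cdot f)\cos(Nx_l)e_l,\qquad \Gamma_N(\mathsf c_k\cdot f)=-a_k\chi_kf_l\sin(Nx_l)e_l .
$$

Take the scalar product with $\rho_k^{\rm in}$, and recall that $\mathsf s_k\cdot e_l=0$ when $d\ge2$. Every term tends weak-$*$ to zero except

$$
a_k^2\chi_k(\phi_k\cdot f)\cos^2(Nx_l)\ \overset{*}{\rightharpoonup}\ \tfrac12a_k^2\,\phi_k\cdot f .
$$

The new inequality therefore holds for large $N$. ∎

## 3. Smoothing in Total Variation

### 3.1. Auxiliary Lemma and Assumptions

For $1/\lambda\in\mathbb N$, let $\mathcal G_\lambda$ be the set of $\mu\in\mathcal P$ with $\mu(Q)\ge\lambda^{d+1/2}$ for every cube $Q$ of the grid of mesh $\lambda$.

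**Lemma 3.1.** There is $\varepsilon_0(d)\in(0,1/2]$ such that, if $|\rho|\le\varepsilon_0$, every driftless solution satisfies $\mathbb P(\mu_t\notin\mathcal G_\lambda)\le C(d,t_0)\lambda$ for $t\ge t_0>0$.

*Proof.* Put $p=4d+4$, $\kappa=1+1/(4d)$ and $\varepsilon_0^2=(\kappa-1)/((p+1)\kappa)$. For smooth $g>0$, let

$$
g_r=e^{(t-r)\Delta/2}g,\qquad Y_r=\langle\mu_r,g_r^\kappa\rangle,\qquad V_r=\langle\mu_r,g_r^{\kappa-2}|\nabla g_r|^2\rangle .
$$

The drift of $Y$ is $\frac12\kappa(\kappa-1)V$, and Cauchy–Schwarz gives $d[Y]\le\varepsilon_0^2\kappa^2YV\,dr$. Hence $Y^{-p}$ is a supermartingale. The heat kernel at time $t$ is at least some $c(t_0)>0$, so

$$
\mathbb E\langle\mu_t,g^\kappa\rangle^{-p}\le\Big(c(t_0)\int g\Big)^{-\kappa p}.
$$

Let $g$ decrease to a smooth function between $0$ and $\mathbf 1_Q$ with integral at least $\lambda^d/2$. Markov's inequality gives $\mathbb P(\mu_t(Q)<\lambda^{d+1/2})\le C\lambda^{p/4}=C\lambda^{d+1}$. Sum over the cubes. ∎

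**Definition 3.2.** The coefficient $\rho$ is *rich* if $|\rho|\le\varepsilon_0$ and, for some $L\ge1$, it imitates at cost $L4^n$ and precision $R_n(L)$ for every $n$. Here $R_n(L)$ is the largest of $2^{n^2}$ and the numbers (3.3) and (5.1) below.

Those two numbers depend only on $n,d,s,L$. They involve the function $\delta_*$ of the next theorem, whose proof uses only the precision $2^{n^2}$. The definition is therefore not circular, and rich coefficients exist by Theorem 2.4.

### 3.2. The Strong Feller Property

**Theorem 3.3.** Suppose that $|\rho|\le\varepsilon_0$ and that $\rho$ imitates at cost $L4^n$ and precision $2^{n^2}$ for all $n$. For $t,\gamma>0$ there is $\delta_*(t,\gamma)>0$, depending otherwise only on $d,s,L$, such that

$$
d_{\rm TV}\big(P_{t'}(\nu,\cdot),P_{t'}(\nu',\cdot)\big)\le\gamma
$$

whenever $t'\ge t$, $\nu,\nu'\in\mathcal P_*$ and $\|\nu-\nu'\|_{-1}\le\delta_*(t,\gamma)$.

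*Proof.* It suffices to take $t'=t$ and test functions $F:\mathcal P\to[0,1]$ that are Lipschitz for $\|\cdot\|_{-d}$, which metrises $\mathcal P$. By Lemma A.2, the functions $U_n=P_{2^{-n}}F$ are Lipschitz for $\|\cdot\|_{-1}$, uniformly in $n$. Put $A=(5d+12)(\lceil s\rceil+2)$, $\delta_n=2^{-An}$ and

$$
O_n(\nu)=\sup\{|U_n(\nu')-U_n(\nu)|:\nu'\in\mathcal P_*,\ \|\nu'-\nu\|_{-1}<\delta_n\}.
$$

For given $n$, write

$$
q=2^n,\qquad \tau=\frac1{2q},\qquad K=q^5,\qquad \lambda=q^{-5d-12}.
$$

Let $\mu$ be the driftless solution from $\nu$. Let $\mathcal E_n$ be the event that $\|\nu\|_{-1}\le q$, that $\int_0^\tau\|\mu\|_0^2\le q^2$, and that $\mu$ spends at least half of $[0,\tau]$ in $\mathcal G_\lambda$. Steps 1 to 3 show that, for $n\ge n_0(d,s,L)$,

$$
O_n(\nu)\le\mathbb E_\nu O_{n+1}(\mu_\tau)+\mathbb P_\nu(\mathcal E_n^c)+Cq^{-2}. \tag{3.1}
$$

One may assume $\|\nu\|_{-1}\le q$.

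**1. An ideal drift.** Let $\mu'$ be the driftless solution from a point $\nu'$ with $\|\nu'-\nu\|_{-1}<\delta_n$, and let $\eta=\mu'-\mu$. Let $S$ be the first time that $\|\eta\|_{-1}\ge q\delta_n$. By Lemma A.2, $\mathbb P(S\le\tau)\le q^{-2}$. Set

$$
\vartheta_r=\min\Big(1,\,4q\int_0^r\mathbf 1_{\{\mu\in\mathcal G_\lambda\}}\Big),\qquad w=\nabla\Delta^{-1}\Pi_K\eta .
$$

Then $\vartheta_\tau=1$ on $\mathcal E_n$, and $\|w\|_\infty\le CK^{d/2}q\delta_n$ before $S$.

Take a smooth partition of unity $(\chi_Q)$ at scale $\lambda$, with $\chi_Q\ge c>0$ on $Q$ and $\chi_Q$ supported in the tripled cube. When $\mu_r\in\mathcal G_\lambda$, define

$$
u=\sum_Qc_Q\chi_Q,\qquad c_Q=\frac{\int\chi_Qw\,dx}{\langle\mu_r,\chi_Q\rangle}.
$$

Then $|c_Q|\le C\lambda^{-1/2}\|w\|_\infty$, and so $\|u\|_{C^k}\le C_k\lambda^{-k-1/2}\|w\|_\infty$. Each $\chi_Q(c_Q\mu-w)$ has mean zero. The Poincaré inequality on the tripled cubes therefore gives

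$$
\|u\mu-w\|_{-1}\le C\lambda^{1/2}\|w\|_\infty\|\mu\|_0. \tag{3.2}
$$

Put $v_r=\dot\vartheta_r u_r\mathbf 1_{\{r<S\}}$. The choice of $A$ ensures that $\|v\|_s\le Cq^{-5}$, and that $\|u\|_{C^1}\le Cq^{-5}$ before $S$.

**2. Its effect.** Let $\tilde\mu$ be the $v$-solution from $\nu'$, and let $\zeta=\tilde\mu-\mu-(1-\vartheta)\eta$. Then $\zeta_0=0$. Before $S$, the process $\zeta$ solves (A.1) with drift $v$, with $F_2=G=0$, and with

$$
F_1=\dot\vartheta\,\big[(I-\Pi_K)\eta+\operatorname{div}(w-u\mu)-(1-\vartheta)\operatorname{div}(u\eta)\big].
$$

On $\mathcal E_n\cap\{S>\tau\}$, estimate (3.2) yields

$$
\Big(\int_0^\tau\|F_1\|_{-2}^2\Big)^{1/2}\le Cq^2\delta_n\big(K^{-1}+q\lambda^{1/2}K^{d/2}+q^{-5}\big)\le Cq^{-3}\delta_n .
$$

By Lemma A.2, $\|\tilde\mu_\tau-\mu_\tau\|_{-1}\le q^{-2}\delta_n$ on $\mathcal E_n$, outside a set of probability $Cq^{-2}$.

**3. Imitation.** Let $h$ imitate $v$ at cost $Lq^2$ and precision $2^{n^2}$. Let $\hat\mu$ be the $\rho h$-solution from $\nu'$. For large $n$, on $\mathcal E_n$ and outside a set of probability $Cq^{-2}$,

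$$
\|\hat\mu_\tau-\mu_\tau\|_{-1}\le q^{-2}\delta_n+2^{-n^2}<\delta_{n+1}.
$$

Since $U_n=P_\tau U_{n+1}$, one has $\mathbb EU_{n+1}(\mu_\tau)=U_n(\nu)$. Lemma A.5 gives $|\mathbb EU_{n+1}(\hat\mu_\tau)-U_n(\nu')|\le Cq^{-3}$. This proves (3.1).

**4. Iteration.** Apply (3.1) along a driftless solution at the times $t_n=t-2^{-n}\ge t/2$. By Lemmas A.1 and 3.1, the exceptional event on $[t_n,t_{n+1}]$ has probability at most $C_t4^{-n}$. Since $\sup O_n\to0$, summation gives $\mathbb EO_n(\mu_{t_n})\le C_t4^{-n}$, with $C_t$ independent of $F$.

If two initial values are within $2^{-n}\delta_n$, the solutions at time $t_n$ are at distance less than $\delta_n$ outside a set of probability $4^{-n}$. Hence $|P_tF(\nu)-P_tF(\nu')|\le(C_t+1)4^{-n}$. ∎

**Corollary 3.4.** Under the same hypotheses, $\nu\mapsto P_t(\nu,\cdot)$ is continuous from $\mathcal P$ to total variation for each $t>0$.

*Proof.* Let $\nu^k\to\nu$ weakly, with driftless solutions $\mu^k,\mu$. Their Fourier coefficients converge in $L^2(\Omega)$ by Lemma A.4. By Lemma A.1, they are bounded in $L^2(\Omega\times[t/4,t/2];L^2)$. They therefore converge in $L^2(\Omega\times[t/4,t/2];H^{-1})$. Now apply Theorem 3.3 in the identity

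$$
P_tF(\nu^k)=\frac4t\int_{t/4}^{t/2}\mathbb E\,P_{t-r}F(\mu^k_r)\,dr .\qquad∎
$$

### 3.3. Comparison with the Driftless Equation

With $\kappa_n=2^{-8(n+1)}$, the second lower bound for $R_n(L)$ is

$$
\max\{1/\kappa_n,\ 1/\delta_*(\kappa_n,\kappa_n)\}. \tag{3.3}
$$

**Theorem 3.5.** Let $\rho$ be rich and let $\mu$ be a $\beta$-solution with $\|\beta\|_s\le\Lambda$. For $a<t$ and Borel $F:\mathcal P\to[0,1]$,

$$
\big|\mathbb E[F(\mu_t)\mid\mathcal F_a]-P_{t-a}F(\mu_a)\big|\le C(t-a)^{1/4},\qquad C=C(d,s,L,\Lambda).
$$

*Proof.* Take $a=0$ and $t$ small. Conditioning on an event of $\mathcal F_0$ preserves the hypotheses. It is therefore enough to bound $|\mathbb EF(\mu_t)-\mathbb EP_tF(\mu_0)|$, and for this $F$ may be taken continuous. The function $\Phi(r)=\mathbb EP_{t-r}F(\mu_r)$ is then continuous on $[0,t]$ by Lemma A.4.

Partition $(0,t)$ by the points $t2^{-i}$ and $t-t2^{-i}$, $i\ge1$. Each piece $J=[r,r']$ satisfies $r\ge|J|$ and $t-r'\ge|J|$. Choose $n$ with $\kappa_n<|J|\le2^{-8n}$. For small $t$, both $\Lambda$ and $\mathbb E\|\mu_r\|_{-1}^2\le C|J|^{-d/2}$ are at most $2^{n^2}$.

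Let $h$ imitate $\beta$ on $J$ at cost $L4^n\le L|J|^{-1/4}$, and let $\hat\mu$ be the $\rho h$-solution from $\mu_r$. By (3.3) and Theorem 3.3,

$$
|\Phi(r')-\mathbb EP_{t-r'}F(\hat\mu_{r'})|\le2|J|.
$$

By Lemma A.5,

$$
|\mathbb EP_{t-r'}F(\hat\mu_{r'})-\Phi(r)|\le L\Lambda|J|^{1/4}.
$$

Summing over the pieces gives $Ct^{1/4}$. ∎

## 4. Weak Existence

**Theorem 4.1.** Let $\rho$ be rich and let Assumption 1.2 hold. Then (1.1) has a weak solution for every initial law.

*Proof.* Let $\Lambda$ bound $\|b\|_s$. Take a dense sequence $(\nu_j)$ in $\mathcal P$ and set $\mathsf m=\sum_{i,j\ge1}2^{-i-j}P_{1/i}(\nu_j,\cdot)$. By Corollary 3.4, for each $i$ the family $\{P_{1/i}(\nu,\cdot):\nu\in\mathcal P\}$ is compact in total variation and dominated by $\mathsf m$. It is thus uniformly absolutely continuous with respect to $\mathsf m$.

For any solution with $\|\beta\|_s\le\Lambda$ and any $t>1/i$, Theorem 3.5 gives

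$$
\mathbb P(\mu_t\in E)\le Ci^{-1/4}+\sup_\nu P_{1/i}(\nu,E).
$$

So, for each $t_0>0$, the laws of all such $\mu_t$ with $t\ge t_0$ are uniformly absolutely continuous with respect to $\mathsf m$. The same holds for their weak limits, by the portmanteau theorem and outer regularity.

Choose continuous $b^k:[0,T]\times\mathcal P\to H^s$, bounded by $\Lambda$, that converge to $b$ in $dt\otimes\mathsf m$-measure. Then

$$
\mathbb E\int_0^T\|(b^k-b)(t,\mu_t)\|_\infty\,dt\to0, \tag{4.1}
$$

uniformly over these solutions and their weak limits.

By (F1), there are weak solutions for the drifts $b^k$. Along a subsequence, and on a Skorokhod space, they converge almost surely. Only the drift remains to be identified. Write

$$
\begin{aligned}
b^k(t,X^k_t,\mu^k_t)-b(t,X_t,\mu_t)={}&(b^k-b^j)(t,X^k_t,\mu^k_t)\\
&+\big[b^j(t,X^k_t,\mu^k_t)-b^j(t,X_t,\mu_t)\big]+(b^j-b)(t,X_t,\mu_t).
\end{aligned}
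$$

The middle term tends to zero as $k\to\infty$ for fixed $j$. The other two are small in $L^1(dt\otimes\mathbb P)$ for large $j,k$, by (4.1). ∎

## 5. Uniqueness in Joint Law

**Theorem 5.1.** Let $\rho$ be rich and let Assumption 1.2 hold. For a measure-valued solution with a given initial value in $\mathcal P$, the law of $(\mu,B)$ is unique. Moreover, (1.1) satisfies uniqueness in joint law.

### 5.1. Auxiliary Lemma

Work on an interval $[a,T]$, and write $|||v|||^2=\mathbb E\int_a^T\|v_t\|_s^2\,dt$. For $\tau>0$, let $[t]_\tau$ be the last point of $a+\tau\mathbb Z$ not exceeding $t$, and put

$$
\beta^\tau_t=\mathbb E[\beta_t\mid\mathcal F_{[t]_\tau}].
$$

The maps $\beta\mapsto\beta^\tau$ are orthogonal projections for $|||\cdot|||$. They increase as $\tau$ decreases through powers of $1/2$.

**Lemma 5.2.** For $R\ge1$ there is $\tau_*(R)>0$, depending otherwise only on $d,s$, with the following property. Let $\mu$ be a $\beta$-solution for which $\|\beta\|_s$, $T$ and $\mathbb E\|\mu_a\|_{-1}^2$ are at most $R$. For $\tau\le\tau_*(R)$, the $\beta^\tau$-solution $\mu^\tau$ from $\mu_a$ satisfies $\mathbb P(\sup_t\|\mu^\tau_t-\mu_t\|_{-1}>1/R)\le1/R$.

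*Proof.* Let $f$ be a trigonometric vector field. In $\int_a^t\langle\mu_r,(\beta^\tau_r-\beta_r)\cdot f\rangle\,dr$, replace $\mu_r$ by $\mu_{[r]_\tau}$. The error is controlled by (2.1). The integrals over full cells are then martingale differences bounded by $C\tau$, so the expected supremum is at most $C\sqrt\tau$ by Doob's inequality. Apply Lemma 2.1. ∎

The last lower bound for $R_n(L)$ can now be given. Put $\gamma=(nL4^n)^{-2}$, and let $\tau_1$ be the largest power of $1/2$ not exceeding $\gamma^2$. Given $\tau_i$, set

$$
S_i=\max\{n,\ 2/\gamma,\ 2/\delta_*(\gamma\tau_i,\gamma)\},
$$

and let $\tau_{i+1}$ be the largest power of $1/2$ not exceeding $\min\{\tau_i/2,\tau_*(S_i)\}$. The bound is

$$
\max\{S_i:i\le\lceil1/\gamma\rceil\}. \tag{5.1}
$$

### 5.2. Proof of the Uniqueness Theorem

*Proof Outline.* The drift of a solution is split into three parts at a pair of time scales. The coarse part is close to a continuous function of the past, by Section 3. The fine part averages out, by Lemma 5.2. The scales are chosen so that the middle part is small enough to be imitated cheaply. Any two solutions are then limits of the same explicit schemes.

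*Proof of Theorem 5.1.* Let $\Lambda$ bound $\|b\|_s$. Let $\mu,\mu'$ be measure-valued solutions, possibly on different spaces, with drifts $\beta,\beta'$. Fix $a\in(0,T)$. Take $n$ larger than $2\Lambda$, $T$, $\mathbb E\|\mu_a\|_{-1}^2$ and $\mathbb E\|\mu'_a\|_{-1}^2$. Constants below do not depend on $n$.

**1. The schemes.** Define

$$
b^\tau(t,\nu)=\int b(t,\nu')\,P_{t-[t]_\tau}(\nu,d\nu').
$$

The *$\tau$-scheme* is (1.2) on $[a,T]$ with drift $b^\tau(t,\nu_{[t]_\tau})$. By Lemma A.3 it has a unique strong solution, built cell by cell. The law of $(\nu,B-B_a)$ is therefore $\mathscr L(\nu_a)\mathcal K^\tau$, for a Markov kernel $\mathcal K^\tau$ determined by the coefficients. Theorem 3.5, applied to the scalar products of $b(t,\cdot)$ with a countable dense set of unit vectors of $H^s$, gives

$$
\|\beta_t^\tau-b^\tau(t,\mu_{[t]_\tau})\|_s\le C\tau^{1/4}. \tag{5.2}
$$

**2. Choice of scales.** By orthogonality, $\sum_i|||\beta^{\tau_{i+1}}-\beta^{\tau_i}|||^2\le\Lambda^2T$, and likewise for $\beta'$. Hence there is $i\le\lceil1/\gamma\rceil$ such that, with $\tau=\tau_i$ and $\bar\tau=\tau_{i+1}$,

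$$
|||\beta^{\bar\tau}-\beta^\tau|||^2+|||\beta'^{\,\bar\tau}-\beta'^{\,\tau}|||^2\le2\Lambda^2T\gamma. \tag{5.3}
$$

**3. The coupling.** On the space carrying $\mu$, let $\nu$ start from $\mu_a$ and have drift $b^\tau(t,\nu_{[t]_\tau})+\rho h_t$. Here $h$ imitates

$$
v_t=\beta_t^{\bar\tau}-b^\tau(t,\nu_{[t]_\tau})
$$

at cost $L4^n$ and precision $R_n(L)$. This defines $v$, $h$ and $\nu$ successively on each cell of length $\tau$.

The drift of $\nu$ equals $\beta^{\bar\tau}-v+\rho h$, and $\|v\|_s\le2\Lambda$. So $\nu$ is close to $\mu^{\bar\tau}$ by imitation, and $\mu^{\bar\tau}$ is close to $\mu$ by Lemma 5.2. By the definition of $S_i$,

$$
\mathbb P\Big(\sup_t\|\nu_t-\mu_t\|_{-1}>\min\{\gamma,\delta_*(\gamma\tau,\gamma)\}\Big)\le\gamma. \tag{5.4}
$$

**4. The cost.** The times with $t-[t]_\tau<\gamma\tau$ have measure at most $\gamma(T+1)$. At all other times, and outside the event in (5.4), Theorem 3.3 gives

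$$
\|b^\tau(t,\mu_{[t]_\tau})-b^\tau(t,\nu_{[t]_\tau})\|_s\le2\Lambda\gamma .
$$

Together with (5.2), (5.3) and $\tau\le\gamma^2$, this yields $|||v|||^2\le C\gamma$. Consequently,

$$
\mathbb E\int_a^T|h|^2\le C(L4^n)^2\gamma=C/n^2 .
$$

**5. Uniqueness for the SPDE.** By Lemma A.5, the law of $(\nu,B-B_a+\int_a^\cdot h)$ is within $C/n$ of $\mathscr L(\mu_a)\mathcal K^\tau$ in total variation. As $n\to\infty$, this pair converges uniformly in probability to $(\mu,B-B_a)$. Hence $\mathscr L(\mu_a)\mathcal K^\tau$ converges weakly to the law of $(\mu,B-B_a)$ on $[a,T]$.

The same holds for $\mu'$, with the same sequence of meshes $\tau$. Total variation is contracted by Markov kernels and is lower semicontinuous under weak convergence. With Theorem 3.5, this gives

$$
\begin{aligned}
d_{\rm TV}\Big(\mathscr L\big((\mu,B-B_a)|_{[a,T]}\big),\mathscr L\big((\mu',B'-B'_a)|_{[a,T]}\big)\Big)&\le d_{\rm TV}\big(\mathscr L(\mu_a),\mathscr L(\mu'_a)\big)\\
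&\le Ca^{1/4}+d_{\rm TV}\big(P_a(\mu_0,\cdot),P_a(\mu'_0,\cdot)\big).
\end{aligned}\tag{5.5}
$$

The last constant is independent of $a$. If $\mu_0=\mu_0'$, letting $a\downarrow0$ shows that $(\mu,B)$ and $(\mu',B')$ have the same law.

**6. Uniqueness for the SDE.** Take a weak solution, times $0<t_1<\dots<t_k$ and continuous functions $f_i:\mathbb T^d\to[0,1]$. Put $\mu^{(0)}=\mu$ and

$$
\mu^{(i)}_t=\mathbb E\big[f_1(X_{t_1})\cdots f_i(X_{t_i})\,\delta_{X_t}\mid\mathcal F_t^{B,M}\big],\qquad t\ge t_i .
$$

By Itô's formula, compatibility and (F2), $\mu^{(i)}$ solves the linear equation (1.2) with drift $b(t,\mu_t)$ and initial value $f_i\mu^{(i-1)}_{t_i}$.

Since $0\le\mu^{(i)}\le\mu$, this process is square integrable in time and space. Its initial value lies in $H^{-1}$, because the kernel of $(1-\Delta)^{-1}$ is positive. By Lemma A.3 and induction, $\mu^{(i)}$ agrees with the solution constructed on the canonical space of $(\mu,B)$. It is therefore a function of $(\mu,B)$ that is the same for all weak solutions.

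It follows that $M$ is a fixed function of $(\mu,B)$, since a continuous path in $\mathbb R^d$ starting in $[0,1)^d$ is determined by its projection to the torus. By ii), the law of $(X,M,B)$ is determined. Finally, $\xi=X_0$ and $W=\int\sigma^{-1}(dX-b\,dt-\rho\,dB)$. ∎

### 5.3. Well-Posedness Theorem

**Theorem 5.3.** Let $d\ge1$, $s>d/2$ and $\varepsilon>0$. Let $m=1$ if $d\ge2$, and $m=2$ if $d=1$. There is a continuous $\rho:\mathbb T^d\to\mathbb R^{d\times m}$ with $|\rho|\le\varepsilon$ such that, for every $T$ and every drift satisfying Assumption 1.2:

i) for every $\mu_0\in\mathcal P$, equation (1.1) has a weak solution, which is unique in joint law;

ii) for $t>0$, the law of $\mu_t$ depends continuously in total variation on $\mu_0$.

With $m+d$ columns, the same can be achieved with $\sigma$ a constant multiple of the identity.

*Proof.* Assume $\varepsilon\le\varepsilon_0$ and put $c=\varepsilon/\sqrt d$. Take $L=L(d,s,c)$ from Theorem 2.4, and apply that theorem with $R_n=R_n(L)$. Then $\rho^*$ is rich. So is $(\rho^*,(c^2I-\rho^*\rho^{*T})^{1/2})$, for which $\sigma=(1-c^2)^{1/2}I$. Part i) follows from Theorems 4.1 and 5.1. Part ii) follows from (5.5) and Corollary 3.4. ∎

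**Corollary 5.4 (Conditional Propagation of Chaos).** Suppose in addition that $b$ is continuous in $(x,\mu)$. For each $N$, take any weak solution of

$$
dX^i=b(t,X^i,\mu^N)\,dt+\sigma(X^i)\,dW^i+\rho(X^i)\,dB,\qquad \mu^N=\frac1N\sum_{i\le N}\delta_{X^i},
$$

with independent private noises and independent initial positions of law $\mu_0$. Then $(\mu^N,B)$ converges in law to $(\mu,B)$.

*Proof.* Against a smooth test function, $\mu^N$ satisfies (1.2) up to a martingale of variance $O(1/N)$. The laws are therefore tight, and by continuity of the coefficients every limit point is a measure-valued solution. Apply Theorem 5.1. ∎

## 6. Non-Uniqueness for Hölder Coefficients

**Theorem 6.1.** Let $m$ be finite and let $\rho\in C^\alpha$, for some $\alpha\in(0,1)$, satisfy Assumption 1.1. For every $s>d/2$ and $\theta\in(0,1)$, there is a drift satisfying Assumption 1.2 and

$$
\|b(t,\mu)-b(t,\nu)\|_s\le CW_1(\mu,\nu)^\theta
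$$

for which (1.1), started from the uniform law, has two weak solutions with different laws.

Such a drift is also $\theta$-Hölder in total variation. The proof finds directions in which the noise is smaller than any prescribed power of time.

### 6.1. Auxiliary Lemma

Let $\mu^0$ be the driftless solution from the uniform law, and let $t_n=2^{-n}$.

**Lemma 6.2.** Given $P\ge1$, an integer $k\ge3$ and $\kappa\in(0,1/2)$, there are smooth functions $f_n$, $n\ge n_0$, whose gradients are orthonormal in $L^2$ and which satisfy

$$
\|f_n\|_{C^k}\le t_n^{-\kappa},\qquad \mathbb E\sup_{r\le t_n}\langle\mu^0_r,f_n\rangle^2\le t_n^P .
$$

*Proof.* Write $t=t_n$, and fix $\lambda>0$ with $2\lambda(k+d)<\kappa$.

**1. Localisation.** Let $U$ be the ball of radius $2t^\lambda$ about the origin. Let $\chi$ be a cutoff at scale $t^\lambda$ that equals one on $U$. Put $\rho_0=\rho(0)$ and $\tilde\rho=\chi(\rho-\rho_0)$. Then $\|\tilde\rho\|_\infty\le Ct^{\alpha\lambda}$ and $\|\tilde\rho\|_{C^\alpha}\le C$.

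Let $\mu'$ be the driftless solution from the uniform law with coefficient $\rho_0+\tilde\rho$. If $g$ is continuous and supported in the ball of radius $t^\lambda$, then

$$
\mathbb E\langle\mu^0_r-\mu'_r,g\rangle^2\le C\|g\|_\infty^2\exp(-ct^{2\lambda-1}),\qquad r\le t. \tag{6.1}
$$

To see this, expand the square and use Lemma A.4. The three diffusions that appear have the same law until they leave $U\times U$. Their components are Brownian motions, and a path that ends in the support of $g$ without staying in $U$ must travel a distance $t^\lambda$.

**2. Approximation in a space of low dimension.** Norms in this step are those of $L^2(\Omega\times[0,t];L^2)$. For progressive $G$, let $y=\mathcal SG$ solve

$$
dy=\tfrac12\Delta y\,dr-\sum_j\operatorname{div}(\rho_0^jy+G^j)\,dB^j,\qquad y_0=0 .
$$

At frequency $z\in2\pi\mathbb Z^d\setminus\{0\}$, this acts as the operator $\mathcal S_z:c\mapsto y$ defined by

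$$
dy=-\tfrac12(z\cdot z)\,y\,dr-i\sum_jz\cdot(\rho_0^jy+c^j)\,dB^j .
$$

The last equation makes sense for $z\in\mathbb C^d$, and $\mathcal S_z$ is holomorphic in $z$. If $\operatorname{Re}(z\cdot z)\ge\frac9{16}|z|^2>0$, Itô's formula gives $\frac34\|y\|\le\frac12\|y\|+\|c\|$. So $\|\mathcal S_z\|\le4$ in a complex cone about the real frequencies, and in particular $\|\mathcal S\|\le4$.

Now $\mu'=1+\mathcal S(\tilde\rho\mu')$. Make three approximations, each with error $O(t^P)$.

- Replace $\mu'$ by $\sum_{i\le p}(\mathcal S\tilde\rho)^i1$, with $p$ independent of $t$.
- Replace $\tilde\rho$ by a trigonometric polynomial of degree $O(t^{-P/\alpha})$. Only frequencies $|z|\le Ct^{-P/\alpha}$ then occur.
- Partition the non-zero frequencies in this range into $O(\log(1/t))$ cubes, each of diameter a small fixed multiple of its distance from the origin. On each cube, replace $\mathcal S_z$ by its Taylor polynomial of degree $O(\log(1/t))$. Cauchy's estimates bound the error.

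The last step replaces $\mathcal S$ by a sum of $O(\log^{d+1}(1/t))$ operators. Each is a deterministic Fourier multiplier composed with an operator acting only on $(\omega,r)$ and the component indices. It follows that $\mu'$ is within $O(t^P)$ of a process with values in a deterministic space $V$ of dimension at most $(\log(1/t))^C$.

**3. Choice of $f_n$.** The ball of radius $t^\lambda$ contains the supports of $ct^{-\lambda d}$ disjoint translates of a bump at scale $t^{2\lambda}$. For large $n$, their span contains a function $f_n$ with $\|\nabla f_n\|_0=1$ such that:

- $\int f_n=0$;
- $\Delta f_n$ and all the $\rho^j\cdot\nabla f_n$ annihilate $V$;
- $\nabla f_n$ is orthogonal to the gradients already chosen.

Indeed, the number of linear conditions is only a power of $\log(1/t)$. One has $\|f_n\|_{C^k}\le Ct^{-2\lambda(k+d)}\le t^{-\kappa}$. Testing (1.2) against $f_n$, and using (6.1), Step 2 and Doob's inequality, gives $\mathbb E\sup_{r\le t}\langle\mu^0_r,f_n\rangle^2\le Ct^{2P-2\kappa}\le t^P$. ∎

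### 6.2. Proof of the Non-Uniqueness Theorem

Choose $q\ge2/(1-\theta)$. Apply Lemma 6.2 with $P=2q+3$, $\kappa=\alpha/16$ and $k\ge\max(3,s+1)$. Fix a large $n_1$. For $n\ge n_1$, put

$$
J_n=(t_{n+2},t_{n+1}],\qquad \beta_t=t_n^q\,\nabla f_n\ \text{ on }J_n,\qquad e_n=t_n^q|J_n|=t_n^{q+1}/4,
$$

and put $\beta=0$ elsewhere. Let $\mu^1$ be the $\beta$-solution from the uniform law, and let $\eta=\mu^1-\mu^0$. Constants below do not depend on $n$ or $n_1$.

**1. The effect of the drift.** On $[0,t_n]$ one has $|\beta|\le Ct_n^{q-\kappa}$, and $\mathbb E\int_0^{t_n}\|\mu^1\|_0^2\le Ct_n$ by Lemma A.1. Itô's formula gives

$$
\frac d{dt}\mathbb E\|\eta\|_{-1}^2+\frac34\mathbb E\|\eta\|_0^2\le t_n^{-1}\,\mathbb E\|\eta\|_{-1}^2+t_n\|\beta\|_\infty^2\,\mathbb E\|\mu^1\|_0^2 .
$$

So $\sup_{t\le t_n}\mathbb E\|\eta_t\|_{-1}^2$ and $\mathbb E\int_0^{t_n}\|\eta\|_0^2$ are at most $Ct_n^{-2\kappa}e_n^2$. By interpolation,

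$$
\mathbb E\int_0^{t_n}\|\eta\|^2_{-\alpha/2}\le Ct_n^{\alpha/2-2\kappa}e_n^2 .
$$

For $t\in[t_{n+1},t_n]$, orthonormality gives

$$
\langle\eta_t,f_n\rangle=e_n+\int_0^t\langle\mu^1-1,\beta\cdot\nabla f_n\rangle\,dr+\frac12\int_0^t\langle\eta,\Delta f_n\rangle\,dr+\sum_j\int_0^t\langle\eta,\rho^j\cdot\nabla f_n\rangle\,dB^j .
$$

Since $\mathbb E|\langle\mu^1_r-1,g\rangle|\le C\sqrt r\,\|g\|_{C^2}$, the first integral has expected supremum at most $Ct_n^{1/2-2\kappa}e_n$. The test functions in the other two have $H^{\alpha/2}$ norm at most $Ct_n^{-\kappa}$, so these contribute at most $Ct_n^{\alpha/8}e_n$.

The relative errors are summable in $n$. Using Lemma 6.2 and taking $n_1$ large, with probability at least $3/4$,

$$
\langle\mu^0_t,f_n\rangle\le\tfrac14e_n\quad\text{and}\quad\langle\mu^1_t,f_n\rangle\ge\tfrac34e_n\qquad\text{for all }n>n_1,\ t\in[t_{n+1},t_n]. \tag{6.2}
$$

**2. The drift.** Let $\varphi:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ below $1/3$ and to $1$ above $2/3$. Define

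$$
b(t,\mu)=\varphi\big(\langle\mu,f_{n+1}\rangle/e_{n+1}\big)\,\beta_t\qquad(t\in J_n,\ n\ge n_1),
$$

and $b=0$ otherwise. This drift is bounded in $H^s$. Its $\theta$-Hölder constant on $J_n$ is at most $Ct_n^{q-\kappa-\theta(q+1+\kappa)}$, which is bounded by the choice of $q$.

**3. Two solutions.** For $i\in\{0,1\}$ and large $N$, use (F1) to obtain a weak solution whose drift is $i\beta_t$ up to time $t_N$ and $b$ afterwards. On the event (6.2), $b(t,\cdot)$ equals $i\beta_t$ in a neighbourhood of $\mu^i_t$. By continuity and Lemma A.3, the solution coincides with $\mu^i$ on that event.

Let $N\to\infty$ along a subsequence. By (F1), this yields two weak solutions with drift $b$. At time $t_{n_1+1}$, the ratio $\langle\mu,f_{n_1+1}\rangle/e_{n_1+1}$ is at most $1/4$ with probability at least $3/4$ for one of them. For the other, it is at least $3/4$ with probability at least $3/4$. Their laws differ. ∎

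## Appendix: The Linear Equation

**Lemma A.1.** If $\mu$ is a $\beta$-solution on $[0,T]$ with $|\beta|\le\Lambda$, then, with $C=C(d,\Lambda,T)$,

$$
\mathbb E\|\mu_t\|_{-1}^2\le Ct^{-d/2},\qquad \mathbb E\|\mu_t\|_{-1}^2+\tfrac12\mathbb E\int_0^t\|\mu\|_0^2\le e^{Ct}\,\mathbb E\|\mu_0\|_{-1}^2 .
$$

*Proof.* Let $\mu^\delta=e^{\delta\Delta}\mu$. Positivity gives $|e^{\delta\Delta}(\rho\mu)|\le\frac12\mu^\delta$ and $|e^{\delta\Delta}(\beta\mu)|\le\Lambda\mu^\delta$. By Itô's formula, $y=\mathbb E\|\mu^\delta\|_{-1}^2\ge1$ satisfies

$$
y'+\tfrac12\mathbb E\|\mu^\delta\|_0^2\le Cy .
$$

This gives the second bound for $\mu^\delta$. The Fourier coefficients are bounded by one, so $\|\mu^\delta\|_{-1}^2\le CK^d+K^{-2}\|\mu^\delta\|_0^2$ for all $K\ge1$. Optimising in $K$ and using Jensen's inequality yields $y'\le-cy^{1+2/d}+Cy$, which gives the first bound. Let $\delta\downarrow0$. ∎

The variational theory of [13] is used in the triple $L^2\subset H^{-1}\subset H^{-2}$. In particular, a solution that is square integrable in time and space and starts in $H^{-1}$ is continuous in $H^{-1}$, and Itô's formula holds for its squared norm.

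**Lemma A.2.** Let $\eta$ be a mean-zero variational solution of

$$
d\eta=\big[\tfrac12\Delta\eta-\operatorname{div}(\beta\eta)+F_1+F_2\big]dt-\sum_j\operatorname{div}(\rho^j\eta+G^j)\,dB^j. \tag{A.1}
$$

Put $\Xi=\|\eta_0\|_{-1}^2+\int\|F_1\|_{-2}^2+(\int\|F_2\|_{-1})^2+\int\|G\|_0^2$. For $x,y,z>0$,

$$
\mathbb P\Big(\sup_t\|\eta_t\|_{-1}^2\ge x,\ \ \Xi\le y,\ \int\|\beta\|_\infty^2\le z\Big)\le5e^{4z+1}\,y/x .
$$

If $\beta,F_1,F_2,G$ all vanish, then $\|\eta\|_{-1}^2$ is a non-negative local supermartingale.

*Proof.* The Laplacian contributes $-\|\eta\|_0^2$ to $d\|\eta\|_{-1}^2$, and the Itô correction is at most $\frac12\|\eta\|_0^2+2\|G\|_0^2$. By Young's inequality, the drift of $\|\eta\|_{-1}^2$ is at most

$$
\big(4\|\beta\|_\infty^2+y^{-1/2}\|F_2\|_{-1}\big)\|\eta\|_{-1}^2+4\|F_1\|_{-2}^2+y^{1/2}\|F_2\|_{-1}+2\|G\|_0^2 .
$$

Work on $\{\|\eta_0\|_{-1}^2\le y\}$, and stop when the running value of $\Xi$ exceeds $y$ or that of $\int\|\beta\|_\infty^2$ exceeds $z$. After multiplication by an integrating factor, which is at least $e^{-4z-1}$, the squared norm is dominated by a non-negative local martingale starting from $5y$. Apply the maximal inequality. ∎

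**Lemma A.3.** For an $\mathcal F_0$-measurable initial value in $H^{-1}$ and a progressive, almost surely bounded $\beta$, equation (1.2) has a pathwise unique variational solution. It is $\mathcal P$-valued if the initial value is. Every $\beta$-solution starting in $\mathcal P_*$ is this solution.

*Proof.* By localisation, $\beta$ and the initial norm may be assumed bounded. The computation in Lemma A.2 is the coercivity condition of [13], which gives existence and uniqueness. The last assertion follows from Lemma A.1.

For coefficients smooth in $x$, the conditional law of the corresponding SDE is a $\beta$-solution, so the variational solution is $\mathcal P$-valued. The general case follows by mollifying $\rho$ and $\beta$ and applying Lemma A.2. ∎

**Lemma A.4.** Let $\mu,\mu'$ be driftless solutions with coefficients $\rho,\rho'$ satisfying Assumption 1.1, the same $B$, and deterministic initial values in $\mathcal P$. Then $\mathbb E[\mu_t\otimes\mu'_t]=(\mu_0\otimes\mu_0')Q_t$, where $Q_t$ is the semigroup of the driftless diffusion on $\mathbb T^{2d}$ with diffusion matrix

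$$
\begin{pmatrix}I&\rho(x)\rho'(y)^T\\ \rho'(y)\rho(x)^T&I\end{pmatrix}.
$$

Consequently, the driftless equation has a unique strong solution from each point of $\mathcal P$. These solutions define a Markov semigroup $P_t$, and $P_tF(\nu)$ is jointly continuous in $(t,\nu)$ for continuous $F$.

*Proof.* By the product rule, $\mathbb E[\mu_t\otimes\mu'_t]$ solves the Fokker–Planck equation of this diffusion. By the superposition principle [8, Theorem 2.6], it is the marginal flow of a solution to the martingale problem. The matrix is continuous and uniformly elliptic, so that problem is well posed and Feller [21, Chapter 7]. This proves the formula. For $\rho=\rho'$ it gives

$$
\mathbb E\langle\mu_t-\mu'_t,f\rangle^2=\big\langle(\mu_0-\mu'_0)^{\otimes2},Q_t(f\otimes f)\big\rangle .
$$

This implies pathwise uniqueness and continuity in the initial value, locally uniformly in $t$. Existence follows from Lemma A.3 by approximating $\mu_0$ with smooth densities. Uniqueness gives the Markov property. ∎

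**Lemma A.5.** Let $\nu$ solve the driftless equation, or a $\tau$-scheme, from $\mathcal P_*$ with an additional drift $\rho h$. Then the law of $(\nu,B+\int h)$ is within $\frac12(\mathbb E\int|h|^2)^{1/2}$, in total variation, of the joint law of the uncontrolled solution and its noise, with the same initial distribution.

*Proof.* Suppose first that $\int|h|^2$ is bounded. Under $d\mathbb Q=\mathcal E(-\int h\,dB)\,d\mathbb P$, the process $B+\int h$ is a Brownian motion, and $\nu$ solves the uncontrolled equation driven by it. The relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is $\frac12\mathbb E\int|h|^2$, so Pinsker's inequality gives the claim. In general, switch off $h$ when $\int|h|^2$ reaches $k$, and let $k\to\infty$. ∎
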